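\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\1}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dff}{\scshape}
\newcommand{\pr}[1]{|#1\rangle\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\ev}[2]{\langle#1|#2|#1\rangle}
\DeclareMathOperator{\trc}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A note on stable ensemble expansions of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An explicit mixture of Gibbs ensembles of pure states is introduced which
represents any density operator $\rho$ exactly. It is a Lipschitz function of
$\rho$ in the Kantorovich distance, with a constant of the optimal order
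$\sqrt{\rank\rho}$, whereas the Scrooge ensemble is only H\"older continuous
with exponent $1/2$. At every state its modulus of continuity is the best
possible up to the square root of a logarithm. When an amount $\eps$ of white
noise is admitted in dimension $n$, the relative entropy of the ensembles
assigned to $\rho$ and $\sigma$ is at most $45n^2\|\rho-\sigma\|_2^2/\eps$. This
order is optimal too, and no exact expansion applied to the noisy state
attains it.
\end{abstract}

An {\dff ensemble} in a complex Hilbert space $\h$ is a probability measure on
its pure states, that is, on unit vectors taken up to a phase. Let
$n=\dim\h\ge2$ and $\Lambda=\1/n$. An {\dff expansion rule} with noise
$\eps\in[0,1)$ assigns to each density operator $\rho$ an ensemble $\nu_\rho$
such that
\begin{equation}\label{erule}
 \int\pr{\phi}\,d\nu_\rho(\phi)\;=\;\rho_\eps\;:=\;(1-\eps)\rho+\eps\Lambda .
\end{equation}
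For $\eps=0$ the rule is called {\dff exact}. In that case $\h$ may also be
separable and infinite-dimensional.

Ensembles can be compared by their relative entropy
$S(\mu\|\nu)=\int\log(d\mu/d\nu)\,d\mu$ (logarithms are natural), or by the
{\dff Kantorovich distance}
\begin{equation}\label{ekant}
 W(\mu,\nu)\;=\;\sup_f\left(\int f\,d\mu-\int f\,d\nu\right).
\end{equation}
Here $f$ runs over the functions which are $1$-Lipschitz for the distance
$T(\phi,\psi)=\sqrt{1-|\ip{\phi}{\psi}|^2}$. Since $T\le1$, one may assume
$|f|\le1/2$. The trace and Hilbert--Schmidt norms are denoted by $\|\cdot\|_1$
and $\|\cdot\|_2$. This note determines how slowly $\nu_\rho$ can be made to
vary with $\rho$.

\paragraph{Known expansions and their continuity.}
Zapatrin \cite{zapatrin} attaches to a full-rank state $\rho=\sum_kp_k\pr{e_k}$
the {\em a posteriori} relative entropy
$L(\rho\|\phi)=\sum_kp_k\log(p_k/|\ip{e_k}{\phi}|^2)$. His reconstruction
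theorem says that the Gibbs ensemble with density proportional to
\begin{equation}\label{ezap}
 e^{-\beta L(\rho\|\phi)},\qquad \beta=n(1-\eps)/\eps,
\end{equation}
satisfies \eqref{erule} for $0<\eps<1$. This ensemble depends on the eigenbasis,
and it jumps when eigenvalues cross.

Exact rules without such jumps are known. One is the `lazy' ensemble of
Parfionov and Zapatrin \cite{lazy}, with density proportional to
$e^{-\ev{\phi}{B}}$ for a suitable $B$. Another is the Scrooge, or GAP, ensemble
\cite{jrw,gltz}. Tumulka \cite{tumulka} proved that the latter depends
continuously on $\rho$; see \cite{shirokov} for the related openness of the
barycenter map. The sharpest global estimate known to us is that of Wang, Gu and
Qiu \cite[Lemma S1]{wgq}. They show that the Scrooge rule is H\"older continuous
with exponent $1/2$ from the trace norm to $W$, and that for this rule the
exponent cannot be raised. We know of no earlier rule that was shown to be
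Lipschitz on the whole state space.

\paragraph{Reconstructing states by mixtures of Gibbs ensembles.}
For a positive trace-class operator $A$, let $x$ be a centered circular complex
Gaussian vector with covariance $A$. The {\dff Scrooge measure} $\G_A$ is
defined by
\begin{equation}\label{escrooge}
 \int f\,d\G_A\;=\;\E\,\|x\|^2f(x/\|x\|).
\end{equation}
It has mass $\trc A$, it satisfies $\int\pr{\phi}\,d\G_A=A$, and
$\G_{cA}=c\,\G_A$. For invertible $A$ in $\mathbb{C}^n$, its density with
respect to the normalized Haar measure is
$n(\det A)^{-1}\ev{\phi}{A^{-1}}^{-n-1}$. Thus it is a Gibbs measure for the
max-relative entropy $\log\ev{\phi}{A^{-1}}$.

The poor continuity of $\G_\rho$ comes from the square root in
$x=\sqrt\rho\,g$, where $g$ is a standard Gaussian vector. To avoid it, split
$\rho$ according to the size of its eigenvalues. Put
\begin{equation}\label{emu}
 s_\tau(p)=\tfrac12\,\tau^2p^4e^{-\tau p},
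 \qquad
 \mu_\rho\;=\;\int_0^\infty\G_{s_\tau(\rho)}\,d\tau .
\end{equation}
The operator $s_\tau(\rho)$ is concentrated on the eigenvalues of order
$1/\tau$. Since $\int_0^\infty s_\tau(p)\,d\tau=p$, the {\dff reconstruction
formula}
\begin{equation}\label{erec}
 \int\pr{\phi}\,d\mu_\rho(\phi)\;=\;\rho
\end{equation}
holds for states of any rank, with no noise. The rule is unitarily covariant and
involves no choice of basis. For full-rank $\rho$ in $\mathbb{C}^n$ its density is
\[
 \mu_\rho(\phi)\;=\;\frac{n}{2(\det\rho)^4}\int_0^\infty
 \frac{\tau^2e^{\tau}\,d\tau}{\ev{\phi}{\rho^{-4}e^{\tau\rho}}^{\,n+1}} .
\]
The splitting is a form of Calder\'on's reproducing formula \cite{calderon}.
Sampling vectors from layers of eigenvalues of a density matrix is also used,
with sharp cutoffs and for another purpose, by Blanchard, Ostrovskii and Saha
\cite{bos}.

\paragraph{Stability of the exact expansion.}
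If $\rho$ and $\sigma$ have rank at most $r$, then
\begin{equation}\label{elip}
 W(\mu_\rho,\mu_\sigma)\;\le\;\frac{3}{\sqrt2}\,\sqrt r\;\|\rho-\sigma\|_2 .
\end{equation}
To cover states of large or infinite rank, define for $0<\delta\le1$ the
{\dff effective rank}
\[
 r_\delta(\rho)=\sum_k\min(1,p_k/\delta),
 \qquad 1\le r_\delta(\rho)\le\min(\rank\rho,\,1/\delta).
\]
For all states with $\|\rho-\sigma\|_1\le\delta$ we have
\begin{equation}\label{emod}
 W(\mu_\rho,\mu_\sigma)\;\le\;4\,\delta\sqrt{r_\delta(\rho)} .
\end{equation}
The right-hand side never exceeds $4\sqrt\delta$, and it is $o(\sqrt\delta)$ at
every fixed state, because $\delta r_\delta(\rho)\to0$.

No exact rule $\nu$, covariant or not, does substantially better:
\begin{itemize}
\item[(i)] Among states of rank at most $r\le n$, its Lipschitz constant from
$\|\cdot\|_2$ to $W$ is at least $(1-o(1))\sqrt r$ as $r\to\infty$.
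\item[(ii)] On every nonempty open set of states in $\mathbb{C}^n$, this constant
is at least $\frac14\sqrt{\pi(n-1)}$.
\item[(iii)] For every $\rho$ and every $\delta\in(0,1]$ there is a state
$\sigma$ with $\|\rho-\sigma\|_1\le\delta$ and
\begin{equation}\label{elow}
 W(\nu_\rho,\nu_\sigma)\;\ge\;\frac{\delta}{12}
 \sqrt{\frac{r_\delta(\rho)}{\log\bigl(8/(\delta\,r_\delta(\rho))\bigr)}} .
\end{equation}
\end{itemize}

\paragraph{White noise and ensemble recognition.}
Suppose that an observer is told which pure states were drawn. By Pinsker's
inequality, telling $\nu_\rho$ from $\nu_\sigma$ takes at least a constant times
$1/S(\nu_\rho\|\nu_\sigma)$ draws. For an exact rule one draw may be enough for
arbitrarily close states, since distinct pure states are represented by distinct
point masses. So here the white noise of \cite{zapatrin} is needed, and the
question is how best to use it. For $0<\eps<1$ put
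\[
 \lambda=\frac{\eps}{3n},\qquad
 \tilde\rho=(1-\eps)\rho+\lambda\1,\qquad
 \eta_\tau=\lambda\left(\frac{3}{3-2\eps}+\frac{\tau}{3n}\right),
\]
\begin{equation}\label{emueps}
 A_\tau=s_\tau(\tilde\rho)+\eta_\tau\trc[s_\tau(\tilde\rho)]\,\1,
 \qquad
 \mu^\eps_\rho\;=\;\int_0^\infty\G_{A_\tau}\,d\tau .
\end{equation}
At $\eps=0$ this is \eqref{emu}. The ensemble $\mu_\rho^\eps$ represents exactly
the same operator $\rho_\eps$ as \eqref{ezap}, and for all $\rho,\sigma$
\begin{align}
 S(\mu^\eps_\rho\|\mu^\eps_\sigma)
 &\;\le\;45\,\frac{n^2(1-\eps)^2}{\eps}\,\|\rho-\sigma\|_2^2,\label{ekl}\\
 S(\mu^\eps_\rho\|\mu^\eps_\sigma)
 &\;\le\;132\,\beta\,\|\sqrt\rho-\sqrt\sigma\|_2^2
 \;\le\;132\,\beta\,S(\rho\|\sigma).\label{ehel}
\end{align}
Here $\beta$ is the inverse temperature in \eqref{ezap}, and $S(\rho\|\sigma)$ is
the quantum relative entropy. Again there are converses:
\begin{itemize}
\item[(iv)] For any rule with noise $\eps$, the coefficient of
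$\|\rho-\sigma\|_2^2$ in a bound like \eqref{ekl} is at least
$n(n-1)(1-\eps)^2/(2\eps)$. The coefficient of $\|\sqrt\rho-\sqrt\sigma\|_2^2$ in
a bound like \eqref{ehel} is at least $(1-\eps)\beta/2$.
\item[(v)] Fix $n$ and $a<2$. No exact rule $\nu$, even one defined only on
full-rank states, satisfies
$S(\nu_{\rho_\eps}\|\nu_{\sigma_\eps})\le C\eps^{-a}\|\rho-\sigma\|_2^2$ for all
$\rho,\sigma$ and all small $\eps$.
\end{itemize}
Thus $n^2(1-\eps)^2/\eps$ is the optimal order for all $n$ and $\eps$. By (v), it
cannot be reached by adding the noise first and then using the Scrooge ensemble,
the lazy ensemble, or any other exact rule.

The numerical constants are not claimed to be sharp, and a logarithmic gap
remains between \eqref{emod} and \eqref{elow}. All proofs are in the Appendix.

\paragraph{An example.}
Take a qubit in the state $(1-q)\pr{0}+q\pr{1}$ with $0<q<1/2$, and let
$y=|\ip{1}{\phi}|^2$. The Kantorovich distance from an ensemble of this state to
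the point mass at $|0\rangle$ is the mean of $\sqrt y$, which is at least $q$.
For the limit $\eps\to0$ of \eqref{ezap} we have $y\equiv q$.

For the Scrooge ensemble, $y$ has density
$\frac{2}{q(1-q)}\bigl(\frac{1-y}{1-q}+\frac yq\bigr)^{-3}\le2/q$. For the lazy
ensemble it has density $be^{-by}/(1-e^{-b})$ with $q=1/b-1/(e^b-1)$, and this
density is at most $1/q$. In both cases $y\ge q/4$ with probability at least
$1/2$. The distances therefore compare as follows:
\begin{center}
\begin{tabular}{ccc}
limit of \eqref{ezap} & Scrooge and lazy & mixture \eqref{emu}\\[2pt]
$\sqrt q$ & $\ge\sqrt q/4$ & $\le3\sqrt2\,q$
\end{tabular}
\end{center}
At fixed $\eps$, the rule \eqref{ezap} is discontinuous at $\Lambda$. If the
Bloch vector of $\rho$ tends to zero along a unit vector $u$, the density tends
to a multiple of $(1-(u\cdot w)^2)^{\beta/2}$, where $w$ is the Bloch vector of
$\phi$. This limit depends on $u$.

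The gain persists in infinite dimension. For a thermal state $\rho$ of an
oscillator, $r_\delta=O(\log(e/\delta))$, so \eqref{emod} is
$O(\delta\sqrt{\log(e/\delta)})$. On the other hand, take
$\sigma=(1-\frac\delta2)\rho+\frac\delta2\pr{e_N}$ with $N>1$. Testing with
$|\ip{e_N}{\phi}|$ and using $\|x\|\ge|\ip{e_1}{x}|$ in \eqref{escrooge} gives
$W(\G_\rho,\G_\sigma)\ge\frac\pi8\sqrt{p_1\delta}-\sqrt{p_N}$. For large $N$ this
is of order $\sqrt\delta$.

\newpage

\subsection*{Appendix: proofs of formulas \eqref{elip}--\eqref{ehel} and of
their optimality}

All integrals over $\tau$ are taken over $(0,\infty)$. Put
\[
 D(p,q)=p\log\frac pq-p+q,\qquad
 \Delta_\tau(p,q)=\Bigl(\sqrt{s_\tau(p)}-\sqrt{s_\tau(q)}\Bigr)^2 .
\]
The function $D$ is jointly convex and homogeneous of degree one, hence
subadditive. For finite measures, $D(m\|m')$ denotes the integral of $D$ applied
to their densities. It equals $S$ on probability measures, and by subadditivity
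it does not increase under measurable maps. We begin with some numerical
integrals.

\begin{lemma}\label{lnum}
For $p>0$ we have $\int s_\tau(p)\,d\tau=p$ and $\int\tau s_\tau(p)\,d\tau=3$.
For $p,q\ge0$, not both zero,
\begin{equation}\label{edelta}
 \int\Delta_\tau\,\frac{d\tau}{\tau}\le\frac34(p-q)^2,\qquad
 \int\Delta_\tau\,d\tau\le\frac{2(p-q)^2}{p+q}\le4(\sqrt p-\sqrt q)^2 .
\end{equation}
For $p,q>0$,
\begin{equation}\label{edint}
 \int D(s_\tau(p),s_\tau(q))\,d\tau=4D(p,q),\qquad
 \int\tau D(s_\tau(p),s_\tau(q))\,d\tau=\frac{12}{p}D(p,q).
\end{equation}
\end{lemma}

\begin{proof}
Euler's integral gives $\int\tau^js_\tau(p)\,d\tau=p^2/2,\ p,\ 3,\ 12/p$ for
$j=-1,0,1,2$. Put $u=p+q$ and $v=p-q$. Since
$\sqrt{s_\tau(p)s_\tau(q)}=\frac12\tau^2p^2q^2e^{-\tau u/2}$, we get
\begin{align*}
 \int\Delta_\tau\,\frac{d\tau}{\tau}
 &=\frac{p^2+q^2}{2}-\frac{4p^2q^2}{u^2}=\frac{3v^2}{4}-\frac{v^4}{4u^2},\\
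 \int\Delta_\tau\,d\tau
 &=u-\frac{16p^2q^2}{u^3}=\frac{2v^2}{u}-\frac{v^4}{u^3}.
\end{align*}
Together with $(\sqrt p+\sqrt q)^2\le2u$ this proves \eqref{edelta}. For
\eqref{edint}, integrate the identity
\[
 D(s_\tau(p),s_\tau(q))
 =s_\tau(p)\Bigl[4\log\frac pq+\tau(q-p)\Bigr]-s_\tau(p)+s_\tau(q)
\]
against $1$ and against $\tau$.
\end{proof}

Next we compare two Scrooge measures. Part (a) couples them through a common
Gaussian vector, in the spirit of \cite{wgq}.

\begin{lemma}\label{lscr}
Let $F,F'$ be positive Hilbert--Schmidt operators.

{\rm(a)} If $f$ is $1$-Lipschitz and $|f|\le1/2$, then
\[
 \left|\int f\,d\G_{F^2}-\int f\,d\G_{F'^2}\right|
 \le\frac{\|F\|_2+\|F'\|_2}{\sqrt2}\,\|F-F'\|_2 .
\]

{\rm(b)} Let $\h=\mathbb{C}^n$ and $\eta>0$. Suppose that $a=\|F\|_2^2$ and
$a'=\|F'\|_2^2$ are nonzero. Then
\[
 D\bigl(\G_{F^2+\eta a\1}\,\big\|\,\G_{F'^2+\eta a'\1}\bigr)
 \le(1+n\eta)D(a,a')+2\Bigl(\frac2\eta+n+1\Bigr)\|F-F'\|_2^2 .
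\]
\end{lemma}

\begin{proof}
(a) Put $\tilde f(x)=\|x\|^2f(x/\|x\|)$. Let $x=s\phi$ and $x'=t\psi$, with unit
vectors $\phi,\psi$ and $s\ge t\ge0$. Then $T(\phi,\psi)\le\|\phi-\psi\|$ and
$\|x-x'\|^2=(s-t)^2+st\|\phi-\psi\|^2$. Hence
\begin{align*}
 |\tilde f(x)-\tilde f(x')|
 &\le\frac{s^2-t^2}{2}+t^2\|\phi-\psi\|\\
 &\le\frac{s+t}{2}\Bigl(s-t+\sqrt{st}\,\|\phi-\psi\|\Bigr)
 \le\frac{s+t}{\sqrt2}\,\|x-x'\| .
\end{align*}
Take $x=Fg$ and $x'=F'g$ with the same standard Gaussian $g$. (In infinite
dimension these are series converging in mean square.) Average and apply the
Cauchy--Schwarz inequality.

(b) Put $\hat F=F/\sqrt a$ and $\hat F'=F'/\sqrt{a'}$. Let $g,h$ be independent
standard Gaussian vectors, and put $u=\hat Fg$, $u'=\hat F'g$, $w=u-u'$. Let $m$
be the law of the pair $(g,x)$, where $x=u+\sqrt\eta\,h$, weighted by $\|x\|^2$.
Define $m'$ in the same way from $u'$. Both measures have mass $1+n\eta$. The
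two Scrooge measures are the images of $am$ and $a'm'$ under the map sending
$(g,x)$ to the ray of $x$. So their divergence is at most
\[
 D(am\|a'm')=(1+n\eta)D(a,a')+a\,D(m\|m').
\]
At $x=u+\sqrt\eta\,h$ we have
$\log(dm/dm')=(\|w\|^2+2\sqrt\eta\,\re\ip{w}{h})/\eta$. Multiply by $\|x\|^2$ and
average over $h$ to obtain
\[
 D(m\|m')=\E\Bigl[\bigl(\|u\|^2/\eta+n\bigr)\|w\|^2+2\re\ip{u}{w}\Bigr].
\]
Since $\E\|u\|^2=\E\|u'\|^2=1$, we have
$2\,\E\re\ip{u}{w}=\E\|w\|^2=\|\hat F-\hat F'\|_2^2$. Wick's formula gives
\[
 \E\|u\|^2\|w\|^2=\|\hat F-\hat F'\|_2^2+\trc\hat F^2(\hat F-\hat F')^2
 \le2\|\hat F-\hat F'\|_2^2 .
\]
Therefore $D(m\|m')\le(2/\eta+n+1)\|\hat F-\hat F'\|_2^2$. Finally,
$c=\trc\hat F\hat F'$ lies in $[0,1]$, so
\[
 a\|\hat F-\hat F'\|_2^2=2a(1-c)\le2a(1-c^2)\le2\|F-F'\|_2^2 .\qedhere
\]
\end{proof}

Let $(e_i)$ and $(e'_j)$ be complete eigenbases of $\rho$ and $\sigma$, with
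eigenvalues $p_i$ and $q_j$. As in \cite{ns}, we pass from operators to numbers
through the doubly stochastic matrix $c_{ij}=|\ip{e_i}{e'_j}|^2$. Taking matrix
elements between the two bases gives, for a real function $z$,
\begin{equation}\label{eover}
 \|z(\rho)-z(\sigma)\|_2^2=\sum_{ij}c_{ij}\bigl(z(p_i)-z(q_j)\bigr)^2 .
\end{equation}
We also use two standard inequalities. The first is
$\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1$ \cite{ps}. The second is
$\sum_i|p_i-q_i|\le\|\rho-\sigma\|_1$ for decreasingly ordered eigenvalues
\cite{simon}.

\begin{theorem}\label{texact}
The rule \eqref{emu} is exact and satisfies \eqref{elip} and \eqref{emod}.
\end{theorem}

\begin{proof}
By Lemma \ref{lnum}, $\int s_\tau(\rho)\,d\tau=\rho$. This gives \eqref{erec},
and taking the trace shows that $\mu_\rho$ has mass one. Put
$F_\tau=\sqrt{s_\tau(\rho)}$ and $F'_\tau=\sqrt{s_\tau(\sigma)}$. For a positive
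weight $\omega(\tau)$ define
\[
 M(\rho)=\int\omega\,\trc s_\tau(\rho)\,d\tau,\qquad
 R=\int\|F_\tau-F'_\tau\|_2^2\,\frac{d\tau}{\omega}.
\]
Lemma \ref{lscr}(a) and the Cauchy--Schwarz inequality in $\tau$ give
\begin{equation}\label{ecs}
 W(\mu_\rho,\mu_\sigma)\le
 \frac{\sqrt{M(\rho)}+\sqrt{M(\sigma)}}{\sqrt2}\,\sqrt R .
\end{equation}

For $\omega=\tau$ we have $M(\rho)=3\rank\rho$. By \eqref{eover} and
\eqref{edelta}, $R\le\frac34\|\rho-\sigma\|_2^2$. This proves \eqref{elip}.

Now let $\|\rho-\sigma\|_1\le\delta\le1$ and take $\omega=\min(\tau,3/\delta)$.
Then $\int\omega s_\tau(p)\,d\tau\le3\min(1,p/\delta)$, so
$M(\rho)\le3r_\delta(\rho)$, and likewise for $\sigma$. With ordered
eigenvalues, $\sum_i(q_i-p_i)_+\le\delta/2$. Hence
$r_\delta(\sigma)\le r_\delta(\rho)+\frac12\le\frac32r_\delta(\rho)$. Since
$1/\omega\le1/\tau+\delta/3$,
\[
 R\le\frac34\|\rho-\sigma\|_2^2+\frac{4\delta}{3}\|\sqrt\rho-\sqrt\sigma\|_2^2
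 \le\frac{25}{12}\,\delta^2 .
\]
So \eqref{ecs} yields \eqref{emod}, with the constant
$\frac{5}{2\sqrt2}\bigl(1+\sqrt{3/2}\bigr)<4$.
\end{proof}

\begin{theorem}\label{tnoise}
For $0<\eps<1$ the ensemble \eqref{emueps} represents $\rho_\eps$ and satisfies
\eqref{ekl} and \eqref{ehel}.
\end{theorem}

\begin{proof}
The operator $\tilde\rho$ has rank $n$ and trace $(3-2\eps)/3$. By Lemma
\ref{lnum}, $\int\eta_\tau\trc s_\tau(\tilde\rho)\,d\tau=2\lambda$. Hence
$\int A_\tau\,d\tau=\tilde\rho+2\lambda\1=\rho_\eps$.

The eigenvalues $\tilde p_i=(1-\eps)p_i+\lambda$ and
$\tilde q_j=(1-\eps)q_j+\lambda$ lie in $[\lambda,1-\lambda]$. By subadditivity,
$S(\mu_\rho^\eps\|\mu_\sigma^\eps)$ is at most the integral over $\tau$ of the
divergences of the components. Bound these by Lemma \ref{lscr}(b), with
$F^2=s_\tau(\tilde\rho)$, $F'^2=s_\tau(\tilde\sigma)$ and $\eta=\eta_\tau$. Since
$(c_{ij})$ is doubly stochastic, subadditivity also gives
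$D(a,a')\le\sum_{ij}c_{ij}D(s_\tau(\tilde p_i),s_\tau(\tilde q_j))$. Together
with \eqref{eover} we obtain
\[
 S(\mu_\rho^\eps\|\mu_\sigma^\eps)\le\sum_{ij}c_{ij}\,\Xi(\tilde p_i,\tilde q_j),
\]
where
\[
 \Xi(p,q)=\int(1+n\eta_\tau)D(s_\tau(p),s_\tau(q))\,d\tau
 +\int\Bigl(\frac{4}{\eta_\tau}+2n+2\Bigr)\Delta_\tau(p,q)\,d\tau .
\]
Let $p,q\in[\lambda,1-\lambda]$. As $n\eta_\tau\le1+\lambda\tau/3$, formula
\eqref{edint} bounds the first integral by $(8+4\lambda/p)D(p,q)\le12D(p,q)$. We
now finish in two ways.

First, Taylor's formula gives $D(p,q)\le(p-q)^2/(2\lambda)$. Using
$\eta_\tau\ge\lambda\tau/(3n)$, $p+q\ge2\lambda$ and \eqref{edelta}, we get
\[
 \Xi(p,q)\le\bigl(6+9n+2n+2\bigr)\frac{(p-q)^2}{\lambda}
 \le\frac{45n^2}{\eps}(p-q)^2 ,
\]
because $n\ge2$. Summation with \eqref{eover} proves \eqref{ekl}.

Second, $D(p,q)\le(p-q)^2/q$, and $q\ge\lambda(p+q)$. Using
$\eta_\tau\ge\lambda$, $2n+2\le1/\lambda$ and \eqref{edelta}, we get
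\[
 \Xi(p,q)\le\frac{12+10}{\lambda}\cdot\frac{(p-q)^2}{p+q}.
\]
Moreover
$(\tilde p_i-\tilde q_j)^2/(\tilde p_i+\tilde q_j)
\le2(1-\eps)(\sqrt{p_i}-\sqrt{q_j})^2$. This proves the first inequality in
\eqref{ehel}. The second follows from
$S(\rho\|\sigma)=\sum_{ij}c_{ij}D(p_i,q_j)$ and
$D(p,q)\ge(\sqrt p-\sqrt q)^2$.
\end{proof}

The converses use three elementary facts.
\begin{itemize}
\item For a projector $Q\ne\1$, the function $\|Q\phi\|$ is the $T$-distance from
$\phi$ to the pure states in $\ker Q$. So it is $1$-Lipschitz.
\item If $\phi\in\mathbb{C}^r$ is a unit vector and $Q$ is a uniformly random
projector of rank $m$, then $\|Q\phi\|^2$ has the law $\mathrm{Beta}(m,r-m)$.
\item By log-convexity, $\sqrt{t-1/2}\le\Gamma(t+\frac12)/\Gamma(t)\le\sqrt t$
for $t\ge1$.
\end{itemize}

\begin{theorem}\label{tlow}
Every exact rule $\nu$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\end{theorem}

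\begin{proof}
(i) Let $\rho=P/r$ for a projector $P$ of rank $r\ge2$. Let $Q\le P$ be a random
projector of rank $m=\lfloor\sqrt r\rfloor$, and put $\sigma=(P-Q)/(r-m)$. The
function $\|Q\phi\|$ vanishes $\nu_\sigma$-almost everywhere. Its integral
against $\nu_\rho$, averaged over $Q$, equals
\[
 \frac{\Gamma(m+\frac12)\,\Gamma(r)}{\Gamma(m)\,\Gamma(r+\frac12)}
 \ge\sqrt{\frac{m-1/2}{r}} .
\]
Since $\|\rho-\sigma\|_2^2=m/(r(r-m))$, some $Q$ gives
\[
 W(\nu_\rho,\nu_\sigma)\ge
 \sqrt{(r-m)\bigl(1-\tfrac1{2m}\bigr)}\;\|\rho-\sigma\|_2 .
\]

(ii) We linearize and then average, a device familiar from the theory of
Lipschitz liftings \cite{gk}. Let $\ell$ be a Lipschitz constant on the open set.
Choose a smooth probability density $\zeta$ compactly supported in its full-rank
part. For traceless Hermitian $X$ and continuous $f$ put
\[
 J(X,f)=-\int\partial_X\zeta(\rho)\int f\,d\nu_\rho\;d\rho
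 =\lim_{t\to0}\int\zeta(\rho)\,
 \frac{\int f\,d\nu_{\rho+tX}-\int f\,d\nu_\rho}{t}\,d\rho .
\]
This form is bilinear and is continuous in $f$ for the uniform norm. It satisfies
$J(X,f)\le\ell\|X\|_2$ for $1$-Lipschitz $f$. By exactness, $J(X,f)=\trc XY$ when
$f(\phi)=\ev{\phi}{Y}$.

For a uniformly random unit vector $v$, put $X_v=\pr{v}-\Lambda$ and
$f_v(\phi)=|\ip{v}{\phi}|$. By invariance, $\E f_v(\phi)X_v=\gamma X_\phi$ for a
constant $\gamma$. With $y\sim\mathrm{Beta}(1,n-1)$ we have
$\gamma(1-1/n)=\E\sqrt y\,(y-1/n)$. Since $\E y^{3/2}=\frac{3}{2n+1}\E\sqrt y$,
\[
 \gamma=\frac{\E\sqrt y}{2n+1}\ge\frac{\sqrt\pi}{2(2n+1)\sqrt n}.
\]
Expand $X_v$ in an orthonormal basis $(Y_b)$ of the traceless Hermitian matrices.
Then
\[
 \ell\sqrt{1-1/n}\;\ge\;\E J(X_v,f_v)=\gamma\sum_b\trc Y_b^2=\gamma(n^2-1).
\]
Hence $\ell\ge\frac14\sqrt{\pi(n-1)}$.

(iii) Write $r=r_\delta(\rho)$. If $r\le2$, take any $\sigma$ with
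$\|\rho-\sigma\|_1=\delta$. One exists on the segment from $\rho$ to a pure state
$e$ with $\ev{e}{\rho}\le1/2$. The test functions $\ev{\phi}{Q}$, with $Q$ a
projector, give $W\ge\delta/2$, which suffices.

Let $r>2$ and $k=\lceil r/2\rceil$, so that $2\le k\le r\le1/\delta$. Order the
eigenvalues decreasingly and put $b_i=\min(p_i,\delta)$, with $b_i=0$ beyond the
rank. For each $l$ with $b_{lk}>0$, let $\h_l$ be the span of
$e_{(l-1)k+1},\dots,e_{lk}$, and let $P_l$ be the projector onto it. We have
\[
 \sum_lb_{lk}\ge\frac1k\sum_{i\ge k}b_i\ge\frac{\delta(r-k+1)}{k}\ge\frac\delta2 .
\]
So we may choose $t_l\in[0,b_{lk}]$ with $\sum_lt_l=\delta/2$. Given unit vectors
$v_l\in\h_l$, choose a unit vector $\chi\in\h_1$ orthogonal to $v_1$ and put
\[
 Q=\sum_l\pr{v_l},\qquad
 \sigma=\rho-\sum_lt_l\pr{v_l}+\frac\delta2\pr{\chi}.
\]
Then $\sigma$ is a state, because $\rho\ge b_{lk}\1$ on $\h_l$. Also
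$\|\rho-\sigma\|_1=\delta$ and $\trc Q(\rho-\sigma)=\delta/2$.

Take the $v_l$ uniformly at random, and put $\theta=k^{-1}\log(4/(k\delta))>0$.
For fixed $\phi$ we have $\|Q\phi\|^2=\sum_l\|P_l\phi\|^2y_l$, where each $y_l$
has the law $\mathrm{Beta}(1,k-1)$ and $\sum_l\|P_l\phi\|^2\le1$. By convexity,
\[
 \E\bigl(\|Q\phi\|^2-\theta\bigr)_+\le\E(y_1-\theta)_+
 =\frac{(1-\theta)_+^k}{k}\le\frac{e^{-k\theta}}{k}=\frac\delta4 .
\]
Fix the $v_l$ so that $\int(\|Q\phi\|^2-\theta)_+\,d\nu_\rho\le\delta/4$. The
function $f=\min(\|Q\phi\|^2,\theta)$ is $2\sqrt\theta$-Lipschitz, and
\[
 \int f\,d\nu_\rho-\int f\,d\nu_\sigma
 \ge\trc Q\rho-\frac\delta4-\trc Q\sigma=\frac\delta4 .
\]
Thus $W(\nu_\rho,\nu_\sigma)\ge\delta/(8\sqrt\theta)$. Since $k\ge r/2$ and
$8\sqrt2<12$, this implies \eqref{elow}.
\end{proof}

\begin{theorem}\label{tkllow}
Statements {\rm(iv)} and {\rm(v)} hold.
\end{theorem}

\begin{proof}
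(iv) Let $k=n-1$ and $\rho=k^{-1}\sum_{i<n}\pr{e_i}$, and write
$\phi_i=\ip{e_i}{\phi}$. By \eqref{erule}, $\int|\phi_n|^2d\nu_\rho=\eps/n$. So
some $i<n$ has $\int|\phi_i\phi_n|^2d\nu_\rho\le\eps/(nk)$. Put
$f=2\re\bar\phi_i\phi_n$. After multiplying $e_n$ by $\sqrt{-1}$ if necessary,
\[
 |f|\le1,\qquad\int f\,d\nu_\rho=0,\qquad
 \int f^2d\nu_\rho\le v:=\frac{2\eps}{nk}.
\]
Let $\sigma$ be obtained from $\rho$ by replacing $e_i$ with
$e_i\cos\theta+e_n\sin\theta$. Then
$m:=\int f\,d\nu_\sigma=(1-\eps)\sin(2\theta)/k$. Apply the Gibbs variational
inequality with $t=m/v$. As $\theta\to0$,
\[
 S(\nu_\sigma\|\nu_\rho)\ge tm-\log\int e^{tf}d\nu_\rho
 \ge\frac{m^2}{2v}-O(|m|^3)
 =\frac{n(1-\eps)^2}{k\,\eps}\,\theta^2-O(|\theta|^3).
\]
It remains to divide by $\|\rho-\sigma\|_2^2=2\sin^2\theta/k^2$, or by
$\|\sqrt\rho-\sqrt\sigma\|_2^2=2\sin^2\theta/k$, and to let $\theta\to0$.

(v) Suppose that the bound holds. For a pure state $\psi$, regarded as a density
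operator, we have $\psi_{2\eps}=\sigma_\eps$, where
\[
 \sigma=(1-t)\psi+t\Lambda,\qquad t=\frac{\eps}{1-\eps}\le2\eps .
\]
Since $\|\psi-\sigma\|_2\le t$, Pinsker's inequality bounds the total variation
distance between $\nu_{\psi_\eps}$ and $\nu_{\psi_{2\eps}}$ by
$O(\eps^{1-a/2})$, uniformly in $\psi$. These bounds are summable along
$\eps=2^{-j}$. Hence $\nu_{\psi_\eps}$ converges along this sequence in total
variation, uniformly in $\psi$. The limit represents $\psi$, so it is the point
mass at $\psi$.

By the assumed bound and Pinsker's inequality, each map
$\psi\mapsto\nu_{\psi_\eps}$ is continuous in total variation. Their uniform
limit is then continuous as well. This is impossible, because distinct point
masses are at total variation distance one.
\end{proof}

\end{document}
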